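# Counting Tours of a Cube

Claude

*Autonomous unpublished manuscript*

A *tour* of a graph is a Hamiltonian circuit. Let $H(L)$ and $P(L)$ be the numbers of tours and of Hamiltonian paths in the cube $\{1,\ldots,L\}^d$, whose vertices are adjacent when they lie one unit apart. Let $H^\circ(L)$ and $P^\circ(L)$ be the same numbers for the torus of side $L$. We consider $H(L)$ only for even $L$, since otherwise it vanishes. These numbers count the states of a compact polymer, and it is customary to speak of "the" constant $\kappa$ for which they grow like $\kappa^{L^d}$ [1, 2].

It is not clear, however, that there is only one such constant. Gordon, Kapadia, and Malakis [3] pointed out in 1976 that the boundary can matter when Hamiltonian paths are counted. It certainly matters for dominoes, which have less entropy per cell in an Aztec diamond than in a square [4].

The existence of a growth rate for $H(L)$ alone follows by splicing cubes together; see [5] for paths that cross a square. Bradly and Owczarek [6] remark that the planar rate seems unchanged when the endpoints are set free. Exact answers are known for the oriented Manhattan lattice [7], and Beaton, Eng, and Soteros [8] have settled a related question for some narrow tubes. I know of no earlier proof that the four growth rates agree in any dimension $d\ge2$.

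We shall prove that they agree in every dimension. When $d\ge3$, no boundary condition whatever can raise the count above $\kappa^{L^d}$ by more than a surface factor. The same $\kappa$ also gives the entropy of a self-attracting walk in the limit of zero temperature. The letter $c$ will denote various positive constants that depend only on $d$, as do the constants in $O$-notation.

**Theorem 1.** *For each $d\ge3$ there is a constant $\kappa$ such that, for all large $L$, each of $H(L)$, $P(L)$, $H^\circ(L)$, $P^\circ(L)$ lies between*
$$\kappa^{L^d}e^{-cL^{d-1/2}}\qquad\text{and}\qquad\kappa^{L^d}e^{cL^{d-1}}.$$

**Proof.** A *tangle* on a finite set $A\subset\mathbb Z^d$ is a set of lattice edges, each having at least one end in $A$, that contains no circuit and has exactly two edges at every vertex of $A$. Its edges with only one end in $A$ are called *stubs*. Let $T(A)$ be the number of tangles. Restriction shows that $T(A\cup A')\le T(A)T(A')$, and there are at most $4^d$ ways to choose the edges at any one vertex.

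If $B$ is a box with sides $n_1,\ldots,n_d$, let $V=n_1\cdots n_d$ and $S=\sum_i V/n_i$, and let $H(B)$ be its number of tours. Parallel straight lines form a tangle, so we can define
$$\kappa=\inf_B T(B)^{1/V}\ge1.$$
Packing a large box with copies of a nearly optimal one shows that
$$T(B)^{1/V}\to\kappa\quad\text{as the shortest side of $B$ tends to infinity.}\tag1$$

Our task is to turn tangles into tours. We will select a popular boundary pattern and fit mirror images together, a familiar device for models with local constraints (compare [9, 10]). Two difficulties arise here. Mirror images close up into many short circuits. Furthermore, the stubs on a face may belong mostly to vertices of one parity, and such a face cannot be closed off by itself. Ladders will dispose of both problems.

Call two edges a *joint* if they are opposite sides of a unit square. When they lie on different circuits, we can *splice* the circuits by replacing the two edges with the other two sides. This is an old technique; see, for example, Knuth [11, proof of Theorem 5].

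**Lemma 1.** *Suppose disjoint circuits cover all the vertices, and are linked into a connected system by joints, no two of which share an edge. Then splicing at some of these joints produces a tour.*

As long as several circuits remain, some joint links two of them. It has not been used, so both of its edges are still present and we can splice there.

**Lemma 2.** *Any two edges of $\{0,1\}^d$ lie on a common tour, if $d\ge2$.*

This is clear for $d=2$. Otherwise project along a direction parallel to neither edge, and take a tour through the projected edges. Lift it to both layers, and splice the two copies at some other edge.

The next lemma contains the main construction.

**Lemma 3.** *Let $d\ge3$, let $B$ have even sides $n_1,\ldots,n_d\le n$, and let $n$ and $k\ge2$ be even. The box $B^*$ with sides $k(n_i+6)+2n+10$ satisfies*
$$H(B^*)\ge\bigl(T(B)/4^{S}\bigr)^{k^d}.$$

There are $2S$ possible stubs on $B$. Hence some family $\mathcal F$ of at least $T(B)/4^S$ tangles has a common set of stubs.

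Divide axis $i$ of $B^*$ into intervals in the order
$$\text{margin, gap, run, gap, run, }\ldots\text{, run, gap, margin}.$$
There are $k$ runs of length $n_i$; the gaps have length 6 and the margins have length $n+2$. Divide each interval into consecutive *pairs*, and call a product of pairs a *cell*.

A *block* is a product of runs. Identify every block with $B$ by reading the odd-numbered runs forward and the even-numbered runs backward. Place an arbitrary member of $\mathcal F$ in each of the $k^d$ blocks. We will complete these tangles to a tour without changing any edge that meets a block, and that will prove the lemma.

An *$i$-wall* is the product of a gap on axis $i$ with runs on all other axes. To fill the $i$-walls we draw paths called *tracks* in the $(x_i,x_{i+1})$-plane, taking subscripts modulo $d$.

If the gap lies between two runs, the tracks go straight across it, one for each value of $x_{i+1}$ that belongs to a run.

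If the gap is next to a margin, we couple runs $2a-1$ and $2a$ of axis $i+1$. Let $p$ and $p'$ be the positions in these runs at distance $r$ from the gap between them, where $1\le r\le n_{i+1}$. The track crosses the outer gap at $x_{i+1}=p$ and continues to depth $r$ in the margin. It then goes sideways to $p'$ and returns across the outer gap.

The parts of these nested tracks in the margin fill an $n_{i+1}\times(2n_{i+1}+6)$ rectangle exactly. The product of this rectangle with runs on the remaining axes is called a *hood*. Each point of a hood has just one coordinate in a margin, so different hoods are disjoint. Every track has an even number of vertices.

Now multiply each track by a pair in a run of axis $i+2$, and fix any remaining coordinates in runs. The result is a *ladder*, with two rails and an even number of rungs. The ladders partition the walls and hoods, and every stub leads to an end rung of a ladder.

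The two ends of a rail face corresponding places on two blocks, so a rail receives stubs at both ends or at neither. According as two, one, or none of its rails receive stubs, we fill the ladder thus:

```
 -o-o-o-o-o-o-     -o o-o o-o o-     o-o-o-o-o-o
                    | | | | | |      |         |
 -o-o-o-o-o-o-      o-o o-o o-o      o-o-o-o-o-o
```

The zigzag in the middle ends on the correct rail because the number of rungs is even.

The cells outside all blocks, walls, and hoods are *spare*. Choose a tour of one cell, and copy it to the others by repeated reflection. Each facet of a cell contains at least $2^{d-2}$ edges of this tour, while each edge lies in $d-1\le2^{d-2}$ facets. By Hall's theorem we can therefore *reserve* a different edge for each facet; we copy this choice by reflection too. The reserved edges on facing facets of adjacent spare cells form a joint.

Every vertex now has degree 2. Since tangles contain no circuits, every circuit either meets a ladder or fills a spare cell. It remains to find enough joints.

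Consider an $i$-wall, and number the rungs of each ladder within it $1,\ldots,6$ in order of increasing $x_i$. The ladders that use a given pair on axis $i+2$ form a *sheet*. They are indexed by a $(d-2)$-dimensional box, so we can list them as $\lambda_1,\lambda_2,\ldots$ with consecutive ladders side by side, and with $x_{i+1}$ as small as possible on $\lambda_1$.

Link $\lambda_j$ to $\lambda_{j+1}$ by a joint within rungs 1 and 2 when $j$ is odd, and within rungs 3 and 4 when $j$ is even. Such a joint exists. If both ladders are zigzags we use parallel rungs; otherwise one ladder has both rail edges between the stated rungs, and the other has at least one. If a ladder consists of two separate rails, link them by the joint between rungs 5 and 6. All circuits that meet the sheet are now linked.

Ladder $\lambda_1$ has an unused rail edge $e$ between rungs 3 and 4. Decreasing $x_{i+1}$ by 1 moves $e$ to an edge $e'$ in a spare cell, called the *port* of the sheet. This cell occupies the middle pair of a gap on axis $i$, the last pair of a gap on axis $i+1$, and runs elsewhere. Different sheets have different ports.

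The cell on the opposite side of the port is spare and is not a port. Let $f$ be its reserved edge facing the port, and let $f'$ be the adjacent parallel edge in the port. The edges $e'$ and $f'$ lie on opposite facets, so they are distinct. Using Lemma 2, replace the circuit in the port by one through $e'$ and $f'$. We use only the two joints $\{e,e'\}$ and $\{f,f'\}$ at this port.

Finally we must check that the spare cells other than ports form a connected set. Call a cell *central* if it occupies middle pairs of gaps on at least two axes. Such cells are spare and are not ports. They are connected to one another, because we can first move all coordinates to middle pairs and then change one coordinate at a time.

Any other spare cell that is not a port can reach a central cell:

- If it lies in gaps on two axes, it can move within the corresponding $3\times3$ array of spare cells. That array contains at most one port, so its center is accessible.
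- Otherwise it has a coordinate in a margin, and it can move outward along that axis without entering a hood. The outermost layer of cells is connected, contains only spare cells, and has no ports. It includes central cells because $d\ge3$.

No edge has been used in two joints, and no joint touches a block. Lemma 1 now completes the proof of Lemma 3.

We also need to enlarge boxes.

**Lemma 4.** *Let $d\ge3$. Adding a layer with an even number of vertices to a box with all sides at least 2 does not decrease the number of tours.*

Take a corner of the face being covered. Any tour has an edge $e$ at this corner that lies within the face. The new layer has a spanning rectangular grid: multiply a path in the direction of $e$ by a Hamiltonian path through the remaining coordinates, starting at the corner. This grid has even area, so it has a tour, which must use both edges at the corner. Splice it in at $e$. The original tour can be recovered from the result.

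**Lemma 5.** *If $d\ge3$, every box satisfies $\kappa^V\le T(B)\le\kappa^Ve^{cS}$.*

The first inequality holds by definition. For the second, suppose that the sides are even. We have $H(B^*)\le T(B^*)$, because an edge at a corner of a tour can be replaced by two stubs. Let $k\to\infty$ in Lemma 3 and apply (1), obtaining
$$T(B)\le4^S\kappa^{(n_1+6)\cdots(n_d+6)}\le4^S\kappa^{V+7^dS}.\tag2$$
In general, remove one layer for each odd side. This removes at most $S$ vertices, which contribute a factor of at most $4^{dS}$.

The upper bounds of Theorem 1 follow quickly. Given a Hamiltonian path, remove the hyperplanes $x_1=\text{constant}$ through its endpoints; given a tour, remove any one such hyperplane. At most three boxes remain, and each carries a tangle. (On the torus, wrap-around edges are regarded as stubs.) There are at most $L^2$ choices for the hyperplanes and $4^{2dL^{d-1}}$ choices for the edges that meet them. Lemma 5 accounts for the rest.

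For the lower bounds, suppose first that $L$ is even. Choose an even $n$ with $\sqrt L\le n<\sqrt L+2$, and let $k$ be the largest even number with $k(n+6)+2n+10\le L$. Then $kn=L-O(\sqrt L)$. Apply Lemma 3 to a cube of side $n$, and enlarge one side at a time by Lemma 4. This gives
$$H(L)\ge\kappa^{(kn)^d}\,4^{-d(kn)^d/n}\ge\kappa^{L^d}e^{-cL^{d-1/2}}.$$
The other three numbers are at least $H(L)$.

If $L$ is odd, Lemma 4 gives at least $H(L-1)$ tours of the $(L-1)\times L\times\cdots\times L$ box. To get a Hamiltonian path of the cube, delete an edge at a corner next to the missing layer, and continue from that corner through the layer. On the torus the missing layer is itself a torus, which has a tour through any given edge, so we can splice it in. Both operations are injective, and Theorem 1 is proved. ∎

Inequality (2) brackets $\kappa$ by a single finite count. If $n$ is even and $T_n$ is the number of tangles on a cube of side $n$, then
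$$\frac{\ln T_n-dn^{d-1}\ln4}{(n+6)^d}\le\ln\kappa\le\frac{\ln T_n}{n^d},$$
and the two ends differ by $O(1/n)$.

The hoods are responsible for the exponent $d-\frac12$ in Theorem 1. A torus needs no hoods, so there we get an error of surface order on both sides.

**Theorem 2.** *If $d\ge3$ and $L$ is a multiple of 4, then $\ln H^\circ(L)=L^d\ln\kappa+O(L^{d-1})$.*

**Proof.** We may assume $L\ge16$. Divide each axis cyclically into two runs of the even length $n=L/2-6$ and two gaps. Both gaps lie between mirror-image runs. The number of pairs on each axis is even, so the reflected tours of the cells are consistent.

Every spare cell lies in gaps on at least two axes. The construction of Lemma 3 therefore applies with straight tracks only, and it yields
$$H^\circ(L)\ge\bigl(T_n/4^{dn^{d-1}}\bigr)^{2^d}\ge\kappa^{(L-12)^d}e^{-cL^{d-1}}.$$
Theorem 1 supplies the upper bound. ∎

Jacobsen [2] has also counted the ways to cover a box with several disjoint paths. We can allow circuits and isolated vertices as well. Let $C(L,m)$ be the number of spanning subgraphs of the cube with maximum degree at most 2 and at most $m$ components. Clearly $C(L,m)\ge P(L)$, and the next theorem shows that the growth rate remains $\kappa$ whenever $m=o(L^d)$.

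**Theorem 3.** *If $d\ge3$ and $1\le m\le L^d$, then $C(L,m)\le\kappa^{L^d}\exp(c\,m^{1/d}L^{d-1})$.*

**Proof.** Mark the vertices of degree less than 2, and one vertex on each circuit. At most $2m$ vertices are marked. Let $j=\lceil m^{1/d}\rceil$, and cut the cube into $j^d$ boxes with sides at most $2L/j$.

Regard each of these boxes as a stack of layers perpendicular to the first axis, and call a layer *bad* if it has a marked vertex. There are $Lj^{d-1}\le jL^{d-1}$ layers, so the bad ones can be specified in at most $2^{jL^{d-1}}$ ways. They contain at most $2m(2L/j)^{d-1}=O(jL^{d-1})$ vertices.

The other layers form at most $j^d+2m\le3j^d$ boxes. Each carries a tangle and has $S\le d(2L/j)^{d-1}$. Multiplying the bounds of Lemma 5 finishes the proof. ∎

For example, give each self-avoiding walk in the cube the weight $x^v$, where $v$ is its number of vertices, and let $W_L(x)$ be the total weight. Hamiltonian paths provide a well-known lower bound in such models [5, 6, 12]. A walk that misses $m$ vertices is counted by $C(L,m+1)$, and the maximum of $c\varepsilon^{1/d}-\varepsilon\ln x$ over $\varepsilon\ge0$ is $O((\ln x)^{-1/(d-1)})$. Hence, for large $x$, all limit points of $L^{-d}\ln W_L(x)$ equal
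$$\ln x+\ln\kappa+O\bigl((\ln x)^{-1/(d-1)}\bigr).$$
So the Hamiltonian lower bound is asymptotically exact.

A polymer can also become compact without a container. A *contact* of a self-avoiding walk is an unused lattice edge between two of its vertices. Let $Z_N(\beta)$ be the sum of $e^{\beta\cdot\text{contacts}}$ over all self-avoiding walks with $N$ vertices that start at the origin. This is the usual model of collapse [13]. The walk may now choose its own shape, but that freedom gains nothing in the limit.

**Theorem 4.** *If $d\ge3$ and $\beta$ is sufficiently large, all limit points of $N^{-1}\ln Z_N(\beta)-(d-1)\beta$ as $N\to\infty$ lie between $\ln\kappa$ and $\ln\kappa+c\beta^{-1/d}$.*

**Proof.** If $b$ lattice edges have exactly one end on the walk, the number of contacts is $(d-1)N+1-b/2$.

For the lower bound, let $L$ be the largest even number with $L^d\le N$. Open a tour of the cube at a corner, attach a straight tail of $N-L^d$ vertices, and translate the end of the tail to the origin. We get $H(L)$ different walks with $b=o(N)$, and Theorem 1 applies.

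For the upper bound, tile the lattice with cubes of side $r$. Call a cube *full* if all its vertices are interior vertices of the walk, and *partial* if it meets the walk but is not full. Suppose there are $f$ full cubes and $p$ partial ones. Then $f\le N/r^d$. Also $p\le b+2$, since a partial cube contains an endpoint or one of the $b$ edges.

These $f+p$ cubes form a connected set containing the origin. They can therefore be chosen and classified in at most $e^{c(f+p)}$ ways, by recording a walk around a spanning tree. Use Lemma 5 in each full cube and the bound $4^{dr^d}$ in each partial one. For a suitable constant $c_1$ we obtain
$$Z_N(\beta)\le e^{\beta((d-1)N+2)}\,\kappa^N\,(N+1)\,e^{c_1N/r}\sum_{p\ge0}e^{(c_1r^d-\beta/2)p}.$$
The sum converges when $r=\lfloor(\beta/4c_1)^{1/d}\rfloor$, and the result follows. ∎

In the plane there is no third direction along which ladders can be stacked, and two neighboring zigzags need not have any joint. Thicker walls will do the job instead. The definition of $\kappa$, relation (1), and Lemma 1 remain valid.

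**Theorem 5.** *If $d=2$, each of $H(L)$, $P(L)$, $H^\circ(L)$, $P^\circ(L)$ equals $\kappa^{L^2}e^{o(L^2)}$. So does $C(L,m)$ when $1\le m=o(L^2)$.*

**Proof.** For the upper bounds, mark vertices as in Theorem 3 and pack the board with squares of fixed side $r$. The unmarked squares carry tangles and cover all but $o(L^2)$ vertices. Allowing a factor 2 per square to say whether it is marked, we find that every growth rate is at most $(2T_r)^{1/r^2}$. This tends to $\kappa$ by (1).

For the lower bounds we fill regions one row at a time. Call a vertex of the current row a *hole* if no edge arrives at it from the previous row. Choose disjoint edges within the row that cover all the holes, each edge containing at least one hole. Then send an edge forward from every vertex whose degree is still 1.

Thus a hole either cancels against a neighboring hole or moves one place sideways. No path ever turns back; every path that meets a row continues into the next. We need three kinds of rows:

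- A *plain* row uses a fixed partition into consecutive pairs, joining each pair that contains a hole.
- A *rightward* row scans from left to right, joining each unmatched hole to its right neighbor. Afterwards no two holes are adjacent.
- A *spreading* row, used when no two holes are adjacent, moves the holes on the left of some point to the left and all others to the right.

Fix an even $n$, and put
$$u=\lceil\sqrt n\,\rceil,\qquad w=2u+8,\qquad t=4w+4u+12.$$
Arrange $k^2$ mirror-image blocks of side $n$ as before, with $k\ge4$ even. Use gaps of length $t$ and margins of any even lengths at least $n+t+2$.

Fill the first half of an inner wall as follows, and the second half by reflection.

1. Use $2w$ plain rows of width $n$.
2. Widen the wall by $w$ vertices on each side, and use one more plain row. This cancels the new holes.
3. Use one rightward row.
4. Divide the remaining holes into at most $u$ groups of at most $u$ consecutive holes. Use one spreading row for each boundary between groups.
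5. Use rightward rows up to the middle of the wall. There are at least $u+5$ of them.

A hole moves at most $2u+5$ places beyond the original $n$ columns, so the outermost columns are straight lines.

After step 3 the number of strands is constant, and each space between consecutive strands contains at most one hole. After step 4, no $u+1$ consecutive spaces are all occupied. Each row of step 5 advances every hole to the next space. Hence every space is empty in one of the first $u+1$ rows of that step, and the two edges arriving beside it form a joint. Take these joints in the first half of the wall for odd-numbered spaces, and their mirror images for even-numbered spaces. They share no edges, and they link all circuits that meet the wall.

Fill the outer walls with plain rows. Beyond each coupled pair of outer walls place a hood of width $2n+t$ and depth $n+t$. Use rightward rows in its left half and their mirror images in its right half. Holes that reach the center cancel against their images, so none remain after $n+t/2$ rows. Close the last row by joining consecutive pairs. The straight rows before it supply edge-disjoint joints between all consecutive strands, and one more with a neighboring spare cell.

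Each spare cell is a 4-circuit, and adjacent spare cells form joints. The widened walls cut disjoint notches of depth $w$ into the $t\times t$ squares where gaps cross. These notches stay $2w$ away from the corners, so the spare cells in each such square remain connected.

Link each inner wall to the squares on both sides of it, using its outermost edges between rows $t/2-1$ and $t/2$. The inner walls and these squares then form a connected network. Since $k\ge4$, this network reaches the spare cells of the margins between two hoods. Lemma 1 produces a tour.

Letting $L\to\infty$ through even values, with $k$ as large as possible, we get
$$\liminf H(L)^{1/L^2}\ge\bigl(\kappa^{n^2}/16^n\bigr)^{1/(n+t)^2}.$$
This tends to $\kappa$ as $n\to\infty$, because $t=O(\sqrt n)$.

Suppose finally that $L$ is odd. For a path, open a tour of side $L-1$ at a corner and continue along the missing column and row. For a tour of the torus, start with a tour of side $L-3$ and splice on a tour of a $3\times(L-3)$ rectangle at a corner. Then splice on the three remaining columns, each of which is a circuit of the torus. ∎

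Several questions remain. Is $\ln H(L)=L^d\ln\kappa+O(L^{d-1})$ for the cube, as it is for the torus in Theorem 2? Our hoods are deep because the stubs of a popular boundary pattern might be badly unbalanced in parity. A proof that they can be taken to be balanced at short range should reduce the loss.

What is the value of $\kappa$? Mean-field theory suggests about $2d/e$ [1], and the best estimate in the plane is near $1.4728$ (see [2]). The bracket derived from (2) converges too slowly to compete with such estimates.

Finally, when $d=3$, are all but an exponentially small fraction of the tours of a large cube knotted? The walls used here extend across the whole cube. A natural attack on this question would need a way to make them end in the middle of a tour.
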